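\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\Nd}{\mathrm{Nd}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Product regions created by Dehn surgery\\ in product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that after any nontrivial surgery on a filling knot in $F\times I$, the product part of the new sutured manifold has Euler characteristic at least $-2$, and at least $-1$ when $F$ is closed. Both bounds are sharp. The proof combines sutured manifold theory with one-relator groups and $L^2$--homology.
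\end{abstract}

\section{Introduction}

A basic problem on Dehn surgery is to decide how closely the new manifold can resemble the old one. Gordon and Luecke \cite{GL} showed that nontrivial surgery on a nontrivial knot in $S^3$ never returns $S^3$. Ni \cite{Ni} showed that if a nontrivial surgery on $K\subset F\times I$ returns the product, then $K$ has a diagram with at most one crossing, and so lies over an annulus or a pair of pants. For other knots, his theorem leaves open whether the new manifold can be a product outside a small piece. In this paper we determine how large its product part can be.

Let $F$ be a compact connected oriented surface with $\chi(F)<0$. A knot $K\subset F\times I$ {\it fills} $F$ if it cannot be isotoped off $c\times I$ for any essential arc or essential non-peripheral simple closed curve $c$. A knot which cannot be moved over an annulus fills some essential subsurface, so this is no real restriction. Let $N$ be the exterior of $K$, let $N(\alpha)$ be the result of $\alpha$--surgery, and put $R_-=F\times0$, $R_+=F\times1$. A {\it product region} is a submanifold $W\times I\subset N(\alpha)$ which meets $\partial N(\alpha)$ in $\pi_1$--injective subsurfaces $W\times0\subset\mathrm{int}\,R_-$ and $W\times1\subset\mathrm{int}\,R_+$, where every component of $W$ has negative Euler characteristic.

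\begin{thm}\label{thm:Main}
Suppose $K\subset F\times I$ fills $F$, $\alpha$ is a nontrivial slope on $K$, and $W\times I\subset N(\alpha)$ is a product region. Then
$$\chi(W)\ge-2.$$
If equality holds, then $\partial F\ne\emptyset$, the knot $K\subset F\times S^1$ can be isotoped into a fibre of some fibration of $F\times S^1$ over the circle, and $\alpha$ is the frame specified by that fibre. In particular, $\chi(W)\ge-1$ if $F$ is closed or $\alpha$ is not integral.

The bound $-2$ is attained for every value $\chi(F)\le-2$, and the bound $-1$ is attained for every closed $F$.
\end{thm}

We describe the examples first. Let $K$ have a diagram $a\cup b$, where $a,b$ are simple arcs and $b$ passes over $a$ at $n\ge2$ crossings. Let $\alpha$ be the blackboard frame. Add a handle to $F\times\frac12$ above $b$ to get a Heegaard surface $\Sigma$. The curve $\beta\subset\Sigma$ which runs along the underside of the handle and back along $b$ bounds a disk above $\Sigma$. The knot $K\subset\Sigma$ runs along $a$ and once over the top of the handle, and $\Sigma$ specifies the frame $\alpha$. Hence $N(\alpha)$ is $\Sigma\times I$ with two-handles along $K\times0$ and $\beta\times1$, and it contains $W\times I$, where $W=\Sigma\backslash\Nd(K\cup\beta)$. The surface $W$ is $F\backslash\Nd(a\cup b)$ with two bands added. Its complement in $R_\pm$ is connected, with Euler characteristic $2-n\le0$. So $W$ is $\pi_1$--injective if it has no disk component.

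If $F$ is a regular neighborhood of the diagram, then $K$ fills, $\chi(F)=-n$, and $\chi(W)=-2$; we discard any annular components of $W$. If $F$ is closed and $F\backslash(a\cup b)$ is a single disk, then $K$ fills and $\chi(W)=-1$. In genus two, the Gauss word $123132$ with three crossings of the same sign gives such a diagram. To raise the genus by one, take a connected sum with the diagram $1212$ on the torus, at an end of $b$ and at an edge of the torus diagram which separates its two faces.

Theorem~\ref{thm:Main} gives volume bounds which hold for every nontrivial slope. Let $v_8=3.66\ldots$ be the volume of the regular ideal octahedron.

\begin{cor}\label{cor:Vol}
Let $M$ be a compact oriented $3$--manifold which fibres over $S^1$ with fibre $F$. Suppose $K\subset G\times I\subset M$ fills a connected essential subsurface $G\subset F$ with $\chi(G)<0$, and $M'$ is obtained by a nontrivial surgery on $K$. If $M'$ is hyperbolic, then
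$$\mathrm{vol}(M')\ge v_8(|\chi(G)|-2),$$
and $\mathrm{vol}(M')\ge v_8(2g-3)$ when $G$ is closed of genus $g$. If $M'$ is an irreducible graph manifold, then $\partial G\ne\emptyset$ and $\chi(G)\ge-2$.
\end{cor}

The closest earlier work is Ni \cite{Ni}. He first bounds the subsurface filled by $K$ when all of $N(\alpha)$ is a product, and then analyzes knots over a pair of pants. Theorem~\ref{thm:Main} extends the first step to arbitrary surgeries; we do not redo the second. Ni \cite{Ni2} and Scharlemann--Thompson \cite{ST} determined when $R_-$ ceases to be norm minimizing or incompressible. Lackenby \cite{La} and Baker--Taylor \cite{BT} restrict the essential surfaces at distance at least two from a norm-reducing slope, whereas the extremal surgeries here are integral. We do not classify the knots with $\chi(W)=-2$, and we do not claim that $-1$ is optimal for non-integral slopes.

We use Ni's inequality for taut surfaces, and his idea of finding a class on which a linear functional vanishes. The new difficulty is that the complement of $W\times I$ may have many components, so that $W$ need not be visible in homology. We overcome it by studying these components inside the one-relator quotient of $\pi_1(F)$ defined by $K$.

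The paper is organized as follows. Section~2 collects preliminaries on the Thurston norm and on locally indicable groups. Section~3 treats satellite knots and annuli with isotopic ends. In Section~4, we prove the main estimate when the complementary components inject into the one-relator quotient. In Section~5, we remove this assumption.

\section{Preliminaries}

\subsection{The Thurston norm after surgery}

We use the language of sutured manifolds from Gabai \cite{G1,G2}. A cobordism between two tori is an {\it I-cobordism} if the first homology of each torus injects. A manifold with a toral boundary component $T$ is {\it $T$--atoroidal} if every torus I-cobordant to $T$ in it is parallel to $T$.

\begin{thm}[Gabai \cite{G2}; see {\cite[Theorem~2.9]{Ni}}]\label{thm:Gabai}
Let $E$ be a compact oriented irreducible $3$--manifold whose boundary consists of incompressible tori. If $E$ is $T$--atoroidal, then the Thurston norm of a given class in $H_2(E,\partial E\backslash T)$ drops under at most one Dehn filling of $T$.
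\end{thm}

Put $T=\partial\Nd(K)$ and $Y=N(\alpha)$, and let $K'\subset Y$ be the core of the surgery. Let $X$ be $N$ with $T$ coned off. Up to homotopy, $X$ is both $F\times I$ with a disk attached along $K$, and $Y$ with a disk attached along $K'$. Thus
$$H^1(X)=\{z\in H^1(F)\mid z(K)=0\}.$$
Let $\ol N$ and $\ol Y$ be obtained by gluing $R_+$ to $R_-$ by the identity, so that $\ol N(\infty)=F\times S^1$ and $\ol N(\alpha)=\ol Y$. Let $\theta$ be the class dual to $F$. The pull-back of $z\in H^1(X)$ to $F\times S^1$ vanishes on $T$, so it defines classes on $\ol N$ and $\ol Y$, also called $z$. In $F\times S^1$, the class $z+m\theta$ is fibred for $m>0$, and its norm is $m|\chi(F)|$.

The next statement combines Theorem~2.9 and Lemmas~4.5 and~4.7 of \cite{Ni}, as they are used in the proof of Proposition~4.3 there. (The last lemma is \cite[Lemma~3.6]{Ni2}.) None of these results assumes that $Y$ is a product.

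\begin{prop}[Ni]\label{prop:Ni}
Suppose $K$ fills, $N$ is $T$--atoroidal, and $0\ne z\in H^1(X;\Z)$. For all large $m$ there are surfaces $S_\pm\subset N$, disjoint from $T$, which close up to surfaces $\ol S_\pm\subset\ol N$ dual to $\pm z+m\theta$, with
$$x(\ol S_+)+x(\ol S_-)>2m|\chi(F)|.$$
Each of $S_\pm$ gives a taut decomposition of $N(\xi)$ for at least one $\xi\in\{\infty,\alpha\}$. The corresponding surface $\ol S_\pm$ is then incompressible and norm minimizing in $\ol N(\xi)$.
\end{prop}

Under these hypotheses, one of $\ol S_\pm$ is not norm minimizing in $F\times S^1$. So $Y$ has a taut decomposition, and is therefore taut. Hence $x_{\ol Y}(\theta)=|\chi(F)|$, and we can define a sublinear function on $H^1(X;\Q)$ by
$$h(z)=\lim_{m\to+\infty}\big(x_{\ol Y}(z+m\theta)-m|\chi(F)|\big).$$
Since the norm is rational and piecewise linear, the limit is rational and is attained for large $m$.

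\begin{cor}\label{cor:h}
Suppose $K$ fills and $N$ is $T$--atoroidal. Then $Y$ is taut, and $\max\{h(z),h(-z)\}>0$ for every $z\ne0$. If $h(z)<0$ for some $z$, then $K$ is isotopic into a fibre of a fibration of $F\times S^1$, and $\alpha$ is the frame specified by this fibre.
\end{cor}
\begin{proof}
A surface $\ol S_\pm$ with $x(\ol S_\pm)>m|\chi(F)|$ is norm minimizing in $\ol Y$. This gives the inequality. If $h(z)<0$, take $z$ primitive. Since $x(\ol S_+)\ge m|\chi(F)|$, the surface $\ol S_+$ is not norm minimizing in $\ol Y$. So it is norm minimizing in $F\times S^1$, and has a component which is a fibre. This fibre misses $K$ and is not norm minimizing after the surgery. By \cite[Theorem~1.4]{Ni2}, restated as \cite[Theorem~1.5]{Ni}, this happens only when $K$ is isotopic into the fibre and $\alpha$ is the frame it specifies.
\end{proof}

\subsection{Locally indicable groups}

A group is {\it locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. Fundamental groups of compact oriented irreducible $3$--manifolds with $b_1>0$ are examples \cite{H2}.

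\begin{thm}[Howie \cite{H1}]\label{thm:Howie}
Suppose a connected complex $C$ is obtained from $B$ by attaching cells of dimension at most two, and $H_2(C,B;\Q)=0$. If the fundamental groups of all components of $B$ are locally indicable, then they inject into $\pi_1(C)$.
\end{thm}

This is the solvability of independent systems of equations over a locally indicable group, applied after joining the components of $B$ by edges.

For a locally indicable group $G$, the division closure $\D(G)$ of $\Q G$ in the algebra of operators affiliated to the von Neumann algebra of $G$ is a division ring \cite{JL}. If $G'<G$, then $\D(G')\subset\D(G)$. If $G'$ is normal, then $\D(G')$ and $G$ generate a crossed product $\D(G')*(G/G')$, which is an Ore domain when $G/G'$ is finitely generated free abelian. See \cite[Chapter~10]{Lu}.

\begin{thm}[Friedl--L\"uck \cite{FL}]\label{thm:FL}
Let $E\ne S^1\times D^2$ be a compact connected oriented irreducible $3$--manifold with empty or toral boundary, and let $\zeta\co\pi_1(E)\to\Z$ be onto. Then $-x_E(\zeta)$ is the Euler characteristic over $\D(\ker\zeta)$ of $H_*(E;\D(\ker\zeta)*\Z)$.
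\end{thm}

\begin{thm}[Herrmann \cite{Her}]\label{thm:Her}
If $Y$ is taut, then $H_*(Y,R_-;\D(\pi_1(Y)))=0$.
\end{thm}

\subsection{One-relator quotients of surface groups}

Write the homotopy class of $K$ as $w^k$, where $w\in\pi_1(F)$ is trivial or is not a proper power. Put
$$\Gamma=\pi_1(F)/\ncl w.$$
This is a quotient of $\pi_1(X)$, hence of $\pi_1(Y)$, and $H_1(\Gamma;\Q)=H_1(X;\Q)$. It is locally indicable, by Brodski\u\i\ and Howie (see \cite{H2}) when $\partial F\ne\emptyset$, and by Hempel \cite{Hem} when $F$ is closed. We recall two more facts, with the covering trick of \cite{Hem,H3} which proves them.

\begin{lem}\label{lem:OneRel}
Suppose $w\ne1$.

1) The group $\ncl w$ is freely generated by conjugates $gwg^{-1}$, one for each coset $g\ncl w$.

2) Suppose $F$ is closed, and $d$ is a non-separating simple closed curve with $[d]\cdot[w]=0$. If $w$ cannot be homotoped off $d$, then $\pi_1(F\backslash d)$ injects into $\Gamma$.
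\end{lem}
\begin{proof}
When $\partial F\ne\emptyset$, 1) is the theorem of Cohen and Lyndon \cite{CL}. Let $F$ be closed. A curve $d$ as in 2) exists, since the non-separating curves with $[d]\cdot[w]=0$ are permuted by the Torelli group, which contains pseudo-Anosov maps. The infinite cyclic cover dual to $d$ is a chain of copies $S_i$ of $F\backslash d$. Homotope a lift of $w$ into $S_0\cup\dots\cup S_l$, with $l\ge1$ minimal. The fundamental group of this union is free, and omitting $S_0$ or $S_l$ gives a free factor. By Magnus's Freiheitssatz, both factors inject into the quotient by the lift of $w$. So $\ker(\Gamma\to\Z)$ is an iterated amalgam of copies of this one-relator group, which proves 2). Moreover, $\ncl w$ meets the edge groups trivially, so it is a free product of conjugates of its intersections with the vertex groups. Now 1) follows from \cite{CL}.
\end{proof}

We say an essential simple closed curve, possibly peripheral, {\it dies} if it is trivial in $\Gamma$.

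\begin{lem}\label{lem:Die}
If $c\subset F$ dies, then one of the following holds.

1) $c$ is freely homotopic to $w^{\pm1}$.

2) $c$ bounds a one-holed torus $F_2$, $w$ is homotopic to a homologically nontrivial curve in $F_2$, and $\Gamma=\pi_1(F/F_2)*\Z$.
\end{lem}
\begin{proof}
Capping each boundary component with a surface of genus two, we may assume $F$ is closed; in case 2) we will show $\pi_1(F_2)/\ncl w=\Z$. By Lemma~\ref{lem:OneRel}, $w$ can be homotoped off every non-separating curve $d\subset F\backslash c$ with $[d]\cdot[w]=0$. Let $F'$ be a component of $F\backslash c$. If $[w]$ pairs trivially with $H_1(F')$, then these curves fill $F'$. The same is true if $F'$ has genus at least two, by the action of its Torelli group. In both cases $w$ can be homotoped out of $F'$. If $c$ is non-separating, then $[c]$ is a nonzero multiple of $[w]$, so we get 1).

Let $c$ be separating. We get 1) unless some side is a one-holed torus whose homology pairs nontrivially with $[w]$. Suppose both sides are of this kind. Choose a curve $d_i$ as above in each. Then $w$ lies in the four-holed sphere $S=F\backslash(d_1\cup d_2)$, and $[w]=p_1[d_1]+p_2[d_2]$ with $p_1p_2\ne0$. So each $d_i$ has infinite order in $\Gamma$, and $\Gamma$ is a double HNN extension of $\pi_1(S)/\ncl w$. Hence $[c]$ is a nonzero multiple of $[w]$ in $H_1(S)$. This is impossible, since $[c]=0\ne[w]$ in $H_1(F)$.

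So $w$ is homotopic into a one-holed torus $F_2$ bounded by $c$, and is homologically nontrivial there. The group $\pi_1(F_2)/\ncl w$ is torsion-free. If $c$ survived in it, then $\Gamma$ would be an amalgam over $\langle c\rangle\cong\Z$. So this group is abelian, and hence is $\Z$.
\end{proof}

\section{Warm-up cases}

There is nothing to prove if $\chi(F)=-1$, so from now on $K$ fills $F$ and $\chi(F)\le-2$. Every essential pair of pants in $F$ then has a non-peripheral boundary component.

\begin{lem}\label{lem:Sat}
If Theorem~\ref{thm:Main} holds whenever $N$ is $T$--atoroidal, then it holds in general.
\end{lem}
\begin{proof}
Suppose $N$ is not $T$--atoroidal. We show $\chi(W)\ge-1$. By \cite[Lemma~3.1]{Ni2}, an outermost torus I-cobordant to $T$ bounds a solid torus $U\supset K$. The core $J$ of $U$ fills $F$, its exterior $N_J$ is $\partial U$--atoroidal, and $K$ has winding number $\omega\ne0$ in $U$. Let $U'$ be the result of the surgery in $U$. By Gabai \cite{GS}, there are two cases.

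First, $U'$ may be irreducible with incompressible boundary. An incompressible annulus in $W\times I$ with ends in the interior of $\partial W\times I$ is parallel into $\partial W\times I$, and $W\times I$ contains no incompressible torus. So $W\times I$ can be isotoped into $N_J$. Since $J$ fills, $W$ is empty.

Otherwise $U'=(S^1\times D^2)\#L$, with $L$ closed and $H_1(L)$ finite. Then $Y=N_J(\beta)\#L$, and $\beta$ is nontrivial because $\omega\ne0$. By Corollary~\ref{cor:h}, $N_J(\beta)$ is taut. So $\partial W\times I$ is incompressible, the spheres splitting off $L$ can be chosen to miss $W\times I$, and $N_J(\beta)$ contains the same product region. It remains to see that $\beta$ is not integral. If a $p/q$--surgery on a knot of winding number $\omega$ yields a solid torus, the old and new meridians have distance $|q|\omega^2$ \cite{Go}. When $U'$ is a solid torus, $K$ is a braid other than the core \cite{GS}, so $|\omega|\ge2$. When $U'$ is reducible, $K$ is a cable and $\alpha$ is the cabling slope \cite{Sch}. The solid torus summand then results from a non-integral surgery on the companion \cite{Go}, so the distance is again at least two.
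\end{proof}

From now on we assume $N$ is $T$--atoroidal. In particular, $Y$ is taut.

\begin{lem}\label{lem:Annulus}
Let $c\subset F$ be an oriented essential non-peripheral simple closed curve. Suppose $Q\subset Y$ is a properly embedded annulus with the same oriented boundary as $c\times I\subset F\times I$. Then the torus $Q\cup-(c\times I)$ is not null-homologous in $X$.
\end{lem}
\begin{proof}
Choose an orientation-preserving homeomorphism $\psi$ of $F$ such that $\psi(c)$ and $c$ are not isotopic as unoriented curves. Let $N'$ be the exterior of $(c\times\frac13)\cup(\psi(c)\times\frac23)$ in another copy of $F\times I$, with new boundary tori $T_0,T_1$. Glue $R_+$ to the bottom of $N'$ by the identity, and $R_-$ to its top by $\psi$. The result $E=N\cup N'$ is irreducible, and $R_\pm$ and $\partial E$ are incompressible in it.

Consider an incompressible torus in $E$, or an incompressible annulus with ends on $T_0\cup T_1$, which meets $R_\pm$ minimally. It meets $N$ in annuli, unless it lies in $N$. An annulus with both ends on $R_+$, or both on $R_-$, would cut off from $F\times I$ a parallelism containing $K$. Since $K$ fills, all these annuli must instead be parallel into $\partial F\times I$.

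We claim $E$ is $T$--atoroidal. A torus $T'$ which is I-cobordant to $T$ separates $T$ from $T_0\cup T_1$, so it is incompressible. If it meets $R_\pm$, the curves of intersection are peripheral. Then its annuli in $N'$ are also parallel into $\partial F\times I$, and $T'$ does not separate $T$ from $T_0$. If $T'\subset N'$, it bounds a region of $F\times I$ containing both drilled curves. This region has cyclic image in $\pi_1(F)$, contrary to the choice of $\psi$. So $T'$ and the cobordism lie in $N$, and the claim follows.

Suppose the torus in the statement is zero in $H_2(X)=H_2(N,T)$. Its boundary in $H_1(T)$ is zero, and the two slopes are distinct. So $Q\cdot K'=0$ and $(c\times I)\cdot K=0$. Extend both annuli vertically to $T_0$ and $T_1$. They then come from one class in $H_2(E,\partial E\backslash T)$, which has norm zero in both $E(\infty)$ and $E(\alpha)$. By Theorem~\ref{thm:Gabai}, it has norm zero in $E$. So $E$ contains an incompressible annulus joining the copy of $c$ on $T_0$ to the copy of $\psi(c)$ on $T_1$. Its core is not homotopic to a peripheral curve of a fibre in the bundle with monodromy $\psi$. Hence it can be isotoped into $N'$, and $c$ is isotopic to $\psi(c)$. This is a contradiction.
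\end{proof}

\section{Comparing the homology of the pieces}

Let $W\times I\subset Y$ be a nonempty product region. Its {\it pieces} are the closures $Z_i$ of the components of its complement. Put $A_i=Z_i\cap R_-$. The pieces are aspherical and $\pi_1$--injective in $Y$. By excision, for any local coefficients,
\begin{equation}\label{eq:Exc}
H_*(Y,R_-)=\bigoplus_iH_*(Z_i,A_i).
\end{equation}
Exchanging $A_i$ with $Z_i\cap R_+$ cannot lower the norm of $R_-$ or of $R_+$. So these two surfaces have the same Euler characteristic, and $\chi(Z_i)=\chi(A_i)\le0$. In particular, $b_1(Z_i)\ge1$. Also, $Z_i$ is built from $A_i\times I$ with equally many one-handles and two-handles, so the chain complex of $(Z_i,A_i)$ is given by a square matrix $\Phi_i$ over $\Z\pi_1(Z_i)$.

The maps $\bigoplus H_2(Z_i)\to H_2(Y)\to H_2(X)$ are injective. When $F$ is closed, no nonzero multiple of $[F]$ is in the image of the first, as one sees by intersecting with a vertical arc in $W\times I$. Since $b_1(X)=b_2(X)-\chi(F)$, we get
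\begin{equation}\label{eq:Count}
b_1(X)-\sum_i(b_1(Z_i)-1)=-\chi(W)+b_2(X)-\sum_ib_2(Z_i)\ge-\chi(W)+b_2(F).
\end{equation}
The inequality is strict if $[K']=0$ in $H_1(Y;\Q)$, for then $b_2(X)>b_2(Y)$.

Put $H=H_1(\Gamma)/\mathrm{Tors}$, $\mathbb K=\D(\ker(\Gamma\to H))$ and $\cS=\mathbb K*H$. We say a piece $Z_i$ is {\it negligible} if $\pi_1(Z_i)$ injects into $\Gamma$ and $H_1(Z_i,A_i;\cS)=0$.

\begin{lem}\label{lem:Dim1}
If a subspace $V\subset H^1(X;\Q)$ vanishes on every piece which is not negligible, then $\dim V\le1$. If $\dim V=1$, then $h(z)<0$ for some $z\in V$.
\end{lem}
\begin{proof}
We will show $h(z)+h(-z)=0$ for each primitive integral $z\in V$. The sublinear function $h$ is then linear on $V$, and has no kernel there by Corollary~\ref{cor:h}. Both conclusions follow.

The homomorphism $(z,\theta)\co\pi_1(\ol Y)\to\Z^2$ is onto. Let $\Pi$ be its kernel, and choose $t,s$ mapping to $(1,0),(0,1)$. Consider the crossed products
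$$\cR_0=\D(\Pi)[t^{\pm1}]\subset\cR=\cR_0[s^{\pm1}].$$

We claim $(Y,R_-)$ is acyclic over $\cR_0$. By Theorem~\ref{thm:Her} and (\ref{eq:Exc}), each $\Phi_i$ is invertible over $\D(\pi_1(Z_i))$. If $z$ vanishes on $Z_i$, this division ring lies in $\cR_0$. Otherwise $Z_i$ is negligible. Let $\cS_i\subset\D(\pi_1(Z_i))$ be the ring generated by $\pi_1(Z_i)$ and $\D(\ker(\pi_1(Z_i)\to H))$. Since $\pi_1(Z_i)$ injects into $\Gamma$, the ring $\cS$ contains $\cS_i$ and is free over it. The cokernel of $\Phi_i$ vanishes over $\cS$, so $\Phi_i$ is invertible over $\cS_i$. As $\cS_i$ is also a subring of $\cR_0$, the claim follows. By Poincar\'e duality, $(Y,R_+)$ is acyclic over $\cR_0$ too.

The group $\pi_1(F)\cap\Pi$ is nontrivial, so $H_0(F;\cR_0)=0$ and $H^2(F;\cR_0)=0$. Since $\cR_0$ is a Euclidean domain, $H_*(F;\cR_0)$ is free of rank $r=|\chi(F)|$ and lies in degree one. By the Mayer--Vietoris sequence, the chain complex of $\ol Y$ over $\cR$ is therefore equivalent to
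$$\cR^r\xrightarrow{\;1-s\rho\;}\cR^r,\qquad\rho\in GL_r(\cR_0),$$
in degrees two and one. The matrix $\rho$ is a product of elementary matrices and a diagonal matrix of monomials. Let $e$ be the total $t$--degree of these monomials.

Take $\zeta=\pm z+m\theta$, and regard $\cR$ as a subring of the skew Laurent polynomial ring $\D(\ker\zeta)*\Z$. Over this ring, the dimension of the cokernel of a nonsingular matrix is the top degree minus the bottom degree of its Dieudonn\'e determinant. For large $m$, all terms of $s\rho$ have positive degree, so $\det(1-s\rho)$ has bottom degree zero. All terms of $(s\rho)^{-1}$ have negative degree, so its top degree is that of $\det(s\rho)$, namely $mr\pm e$. By Theorem~\ref{thm:FL}, $x_{\ol Y}(\zeta)=mr\pm e$. Thus $h(\pm z)=\pm e$.
\end{proof}

The rest of the paper is devoted to the following proposition.

\begin{prop}\label{prop:Key}
Suppose $Y$ contains a product region $W\times I$, where $W$ is a disjoint union of $n\ge2$ pairs of pants. Then, possibly after discarding a component of $W$, there is a subspace $V$ as in Lemma~\ref{lem:Dim1} with
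$$\dim V\ge n-1+b_2(F).$$
\end{prop}

In view of (\ref{eq:Count}), we need the homology groups of the pieces to overlap. Let $U_i\subset H$ be the image of $H_1(Z_i)$, and put $M_i=H_1(Z_i,A_i;\cS)$.

\begin{lem}\label{lem:Overlap}
Suppose $\{i\mid M_i\ne0\}$ is partitioned into nonempty sets $\mathcal I$ and $\mathcal J$. Then $U_j\cap\sum_{i\in\mathcal I}U_i\ne0$ for some $j\in\mathcal J$.
\end{lem}
\begin{proof}
Up to homotopy, each of the pairs $(X,R_-)$ and $(X,Y)$ has a single relative cell, of dimension two. The exact sequence of the triple and (\ref{eq:Exc}) give
$$\cS/\cS\lambda=M'\oplus M'',\qquad M'=\bigoplus_{i\in\mathcal I}M_i,\quad M''=\bigoplus_{j\in\mathcal J}M_j,$$
for some $\lambda\in\cS$. The domain $\cS$ is indecomposable as a module, so $\lambda\ne0$. Hence each $\Phi_i$ is invertible over the Ore field of $\cS$, and so over that of $\mathbb K*U_i$.

Suppose the conclusion fails. Then a generic homomorphism $\varphi\co H\to\mathbb R$ vanishing on $\sum_{\mathcal I}U_i$ is injective on each $U_j$, $j\in\mathcal J$. Grade $\cS$ by $\varphi$, and let $\cS^0=\mathbb K*\ker\varphi$. The module $M'$ is torsion over the Ore domain $\cS^0$.

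Let $\cS^+$ be the Novikov ring of series with only finitely many terms below any given degree. Define $\cS^-$ in the same way using $-\varphi$. For $j\in\mathcal J$, the series in $\cS^\pm$ supported on $U_j$ form a division ring, because $\varphi|U_j$ is injective. So $\Phi_j$ is invertible over $\cS^\pm$, and $\cS^\pm\otimes_{\cS}M''=0$.

Multiply $\lambda$ on the left by a group element so that its lowest degree is $0$, and let $d$ be its highest degree. Let $\mathcal E\subset\cS$ consist of the elements with all degrees in $[0,d)$. A nonzero multiple of $\lambda$ has two degrees differing by at least $d$. Therefore $\mathcal E$ embeds in $\cS/\cS\lambda$, as a torsion-free $\cS^0$--submodule.

We claim $M''\subset\mathcal E$. Any $v\in\cS$ representing an element of $M''$ lies in both $\cS^+\lambda$ and $\cS^-\lambda$. Write $v=y\lambda$ with $y\in\cS^+$. The part $y_{<0}$ of negative degree is a finite sum. So $v_1=v-y_{<0}\lambda=y_{\ge0}\lambda$ represents the same element and has only nonnegative degrees. Now write $v_1=y'\lambda$ with $y'\in\cS^-$. Then
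$$v_1-y'_{\ge0}\lambda=y'_{<0}\lambda$$
again represents the same element. The left side has nonnegative degrees, and the right side has degrees less than $d$. This proves the claim.

Since $M''\ne0$, we have $d>0$, so $1\in\mathcal E$. Write $1=v'+v''$ with $v'\in M'$ and $v''\in M''$. Then $v'$ is a torsion element of $\mathcal E$, so $v'=0$. Thus $M''$ contains the generator, and $M'=0$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:Inj}
Proposition~\ref{prop:Key} holds if the fundamental group of every piece injects into $\Gamma$.
\end{lem}
\begin{proof}
The pieces which are not negligible are now those with $M_i\ne0$. By Lemma~\ref{lem:Overlap}, we can order them so that each $U_i$ after the first meets the sum of its predecessors nontrivially. The sum of these $U_i$ therefore has rank at most $1+\sum_i(b_1(Z_i)-1)$. Let $V$ be its annihilator, and apply (\ref{eq:Count}).
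\end{proof}

\section{Pairs of pants in the one-relator quotient}

Put $\Lambda=\Q\Gamma$ and $\D=\D(\Gamma)$. A hat denotes the preimage in the $\Gamma$--cover, and homology of covers has rational coefficients. If $w=1$, then $\wh X$ is simply connected. If $w\ne1$, Lemma~\ref{lem:OneRel} shows that $\wh X$ is homotopy equivalent to a wedge of circles, each with a disk attached by a map of degree $k$. In both cases $\pi_1(\wh X)$ is a free product of finite cyclic groups. So $H_1(\wh X)=0$, and $H_1(\wh Y)$ is generated by the lifts of $K'$. Moreover,
\begin{equation}\label{eq:Acyc}
w\ne1\quad\Longrightarrow\quad H_2(\wh X)=0,\quad H_1(\wh Y)\cong\Lambda,\quad H_2(X;\Q)=H_2(\Gamma;\Q).
\end{equation}

\begin{lem}\label{lem:Embed}
Let $B$ be a union of pieces of a product region. If $H_2(\wh X,\wh B)=0$, then the fundamental group of each component of $B$ injects into $\Gamma$.
\end{lem}
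\begin{proof}
Up to homotopy, $X$ is obtained from $B$ by attaching cells of dimension at most two. Let $G$ be the fundamental group of a component of $\wh B$. It is a subgroup of $\pi_1(Y)$, so it is locally indicable. By Theorem~\ref{thm:Howie}, it embeds in $\pi_1(\wh X)$. Being torsion-free, it is free by Kurosh's theorem. The exact sequence of the pair gives $H_1(\wh B)=0$, so $G$ is trivial.
\end{proof}

We will use the following observation. Suppose that each member of a family of components of $\partial\wh W\times I$ separates $\wh Y$. Then the dual graph of the family is a tree. The dual graph of the corresponding curves in $\wh R_-$ is connected, and it maps onto this tree bijectively on edges. So the two graphs coincide, that is,
\begin{equation}\label{eq:Tree}
\text{each complementary component meets $\wh R_-$ in a connected set.}
\end{equation}

\begin{lem}\label{lem:Negl}
Suppose $w\ne1$. If $H_1(\wh Z_i)=0$ and each lift of each frontier annulus of $Z_i$ separates $\wh Y$, then $Z_i$ is negligible.
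\end{lem}
\begin{proof}
By (\ref{eq:Acyc}) and Lemma~\ref{lem:Embed}, $\pi_1(Z_i)$ injects into $\Gamma$. So each component of $\wh Z_i$ is a universal cover. By (\ref{eq:Tree}), $A_i$ is connected and $\pi_1(A_i)\to\pi_1(Z_i)$ is onto. This map is also injective, so $A_i\to Z_i$ is a homotopy equivalence.
\end{proof}

Let $P$ be a pair of pants which is a component of $W$. Intersecting a lift of $K'$ with $\wh P\times I$ gives a class $\kappa_P\in H_1(P,\partial P;\Lambda)$. The pair $(P,\partial P)$ has two relative one-cells and one two-cell. For suitable lifts and free generators $a,b$ of $\pi_1(P)$, the boundary of the two-cell is
$$\sigma=(1-a,\,1-b)\in\Lambda^2,$$
and $H_1(P,\partial P;\Lambda)=\Lambda^2/\Lambda\sigma$. We say $P$ is {\it good} if no component of $\partial P$ dies, and {\it bad} otherwise.

\begin{lem}\label{lem:Good}
If $P$ is good and $\kappa_P$ vanishes in $H_1(P,\partial P;\D)$, then $\pi_1(P)$ injects into $\Gamma$, and $\kappa_P=0$.
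\end{lem}
\begin{proof}
Since $P$ retracts to a graph and $\partial P$ is acyclic over $\D$, we have
$$H_1(P;\Lambda)\subset H_1(P;\D)=H_1(P,\partial P;\D).$$
This inclusion factors through $H_1(\wh Y)$, which is generated by the lifts of $K'$. So it is zero. Hence $H_1(\wh P)=0$, and $\pi_1(P)$ injects.

Now $\kappa_P$ is represented by a vector $v\sigma\in\Lambda^2$ with $v\in\D$, and we must show $v\in\Lambda$. The element
$$\Delta=(1-a)(1-a^{-1})+(1-b)(1-b^{-1})$$
is invertible in the von Neumann algebra of $\Gamma$, because $\langle a,b\rangle$ is not amenable (Kesten's criterion). Since $v\Delta\in\Lambda$, we have $v\in\ell^2(\Gamma)$. View $v$ as a function on the forest of four-valent trees with vertex set $\Gamma$ and edges $\{g,ga\}$, $\{g,gb\}$. It changes across only finitely many edges, and by rational amounts. Being square-summable, it has finite support and rational values.
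\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Key}]
We consider three cases.

\medskip\noindent{\it Case 1. Some component $P$ of $W$ has nontrivial image in $\Gamma$, and $\kappa_P\ne0$ over $\D$.}

Let $B$ be the closure of $Y\backslash(P\times I)$. The pair $(X,B)$ has two relative two-cells, whose boundaries are $\sigma\ne0$ and a representative of $\kappa_P$. These are independent over $\D$, so $H_2(\wh X,\wh B)=0$. By Lemma~\ref{lem:Embed}, the components of $B$ inject into $\Gamma$. Hence so do the pieces of $W\times I$, and Lemma~\ref{lem:Inj} applies.

\medskip
From now on, $\kappa_P$ vanishes over $\D$ whenever $P$ has nontrivial image in $\Gamma$.

\medskip\noindent{\it Case 2. At most one component of $W$ is bad.}

Discard the bad component, if there is one, so that $-\chi(W)\ge n-1$. By Lemma~\ref{lem:Good}, the components of $\wh W\times I$ are contractible, and every lift of $K'$ has zero intersection number with every strip in $\partial\wh W\times I$.

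Suppose $w=1$. Choose an annulus $Q\subset\partial W\times I$ with non-peripheral ends. Its ends are conjugate in $\Gamma=\pi_1(F)$, so we may isotope $Q$ to have the same oriented boundary as some $c\times I$. Since $Q\cdot K'=0$, the torus $Q\cup-(c\times I)$ has zero image under $H_2(X)\to H_1(\Nd(K))$. So its class comes from $H_2(F)$. The projection to $F$ extends over $X$, and a torus maps to $F$ with degree zero. Thus the class is zero, contrary to Lemma~\ref{lem:Annulus}.

So $w\ne1$. Each strip separates $\wh Y$, because the lifts of $K'$ generate $H_1(\wh Y)$. The Mayer--Vietoris sequence gives
$$\Lambda\cong H_1(\wh Y)=\bigoplus_iH_1(\wh Z_i).$$
Since $\Lambda$ is a domain, only one summand is nonzero, say the first. By Lemma~\ref{lem:Negl}, all pieces other than $Z_1$ are negligible. Let $V$ be the annihilator of $U_1$. The knot $K'$ is rationally homologous into $Z_1$. So either $\operatorname{rank}U_1\le b_1(Z_1)-1$, or $[K']=0$ in $H_1(Y;\Q)$ and (\ref{eq:Count}) is strict. In both cases
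$$\dim V\ge-\chi(W)+b_2(F)\ge n-1+b_2(F).$$

\medskip\noindent{\it Case 3. At least two components of $W$ are bad.}

Here $w\ne1$. By Lemma~\ref{lem:Die}, the dying curves in $\partial W\times0$ lie in at most two isotopy classes: that of $w$, and that of $\partial F_2$ for a single one-holed torus $F_2$. (Disjoint one-holed tori cannot both carry $[w]\ne0$.) If all three boundary curves of a pair of pants die, it must therefore be $F_2$ cut along $w$. There is at most one such component, so some bad component $P$ has nontrivial image in $\Gamma$. Let $c\subset\partial P$ be a dying curve, let $Q=c\times I\subset Y$, and let $c_0\subset R_-$, $c_1\subset R_+$ be the ends of $Q$.

The lifts of $Q$ are compact. Counting intersections with them defines a $\Lambda$--linear map $H_1(P,\partial P;\Lambda)\to\Lambda$. This map extends over $\D$, so it kills $\kappa_P$. Thus each lift of $Q$ has zero intersection number with each lift of $K'$. It follows that each lift of $Q$ separates $\wh Y$, and that its two ends are homologous in $\wh F\times I$.

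We claim $c_0$ is not homotopic to $w^{\pm1}$. Suppose it is. Then $c_0$ is not peripheral, since otherwise all dying curves would be parallel to one component of $\partial F$, and only one pair of pants could be bad. The curve $c_1$ dies and is homologous to $c_0$, so it is also homotopic to $w^{\pm1}$ by Lemma~\ref{lem:Die}. The signs agree, because the lifts of $w$ form a basis of $H_1(\wh F)$. We can thus form the torus of Lemma~\ref{lem:Annulus}. Its image in $\Gamma$ is cyclic, so it is zero in $H_2(\Gamma;\Q)=H_2(X;\Q)$. As $H_2(X;\Z)$ is torsion-free, this contradicts Lemma~\ref{lem:Annulus}.

Hence $c_0=\partial F_2$, and $\Gamma=\Gamma_1*\Z$ with $\Gamma_1=\pi_1(F/F_2)$. At most one component of $W\times0$ lies in $F_2$. A bad component outside $F_2$ has nontrivial image in $\Gamma$, so we may choose $P$ outside $F_2$. By (\ref{eq:Tree}), applied to the lifts of $Q$, the annulus $Q$ separates $Y$ into $Y_1\supset P\times I$ and $Y_2$, where $Y_2\cap R_-=F_2$. Moreover, the images of $\pi_1(Y_1)$ and $\pi_1(Y_2)$ in $\Gamma$ are the factors $\Gamma_1$ and $\Z$.

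Let $Y_i^+$ be $Y_i$ with a two-handle attached along $Q$. By tautness, $Y_2\cap R_+$ is also a one-holed torus. So $\partial Y_2^+$ consists of two tori, and $l=b_1(Y_2^+)\ge2$. Put $\Lambda_1=\Q\Gamma_1$, and use the retraction $\Gamma\to\Gamma_1$ which kills $\Z$. Then $H_1(F;\Lambda_1)=\Lambda_1\otimes H_1(F_2)$, so $H_1(X;\Lambda_1)\cong\Lambda_1$. Therefore $H_1(Y;\Lambda_1)$ is generated by two elements. Killing $c$ maps this module onto
$$H_1(Y_1^+;\Lambda_1)\oplus\Lambda_1^{\,l}.$$
Since $\Lambda_1$ embeds in a division ring, a surjection $\Lambda_1^2\to\Lambda_1^{\,l}$ is injective. Hence $H_1(Y_1^+;\Lambda_1)=0$.

The $\Gamma_1$--cover of $Y_1^+$ is a component of $\wh Y_1$ with two-handles attached to the lifts of $P\times I$. No annulus of $\partial W\times I$ in $Y_1$, other than $Q$, has a dying core. So these annuli lift to strips. By the Mayer--Vietoris sequence, each strip separates its component of $\wh Y_1$, and $H_1(\wh Z_i)=0$ for each piece $Z_i\subset Y_1$. The strips also separate $\wh Y$, since the lifts of $Q$ do. By Lemma~\ref{lem:Negl}, all pieces in $Y_1$ are negligible.

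Let $V$ consist of the classes which vanish on the factor $\Z$. They vanish on all pieces in $Y_2$, and $\dim V=b_1(X)-1\ge n-1+b_2(F)$ by (\ref{eq:Count}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The examples were given in the introduction. By Lemma~\ref{lem:Sat}, we may assume $N$ is $T$--atoroidal. Suppose $n=-\chi(W)\ge2$, and replace $W$ by the $n$ pairs of pants of a pants decomposition. Proposition~\ref{prop:Key} and Lemma~\ref{lem:Dim1} give
$$n-1+b_2(F)\le\dim V\le1.$$
So $n=2$, the surface $F$ has boundary, and $h(z)<0$ for some $z$. Corollary~\ref{cor:h} gives the remaining conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Vol}]
The knot $K$ is not isotopic into a level surface of $F\times I$. So $F$ is norm minimizing in $M'$ by \cite[Theorem~1.4]{Ni2}, and hence incompressible. Cut $M'$ along $F$, and consider a component of the characteristic $I$--bundle with negative Euler characteristic. It runs from $R_-$ to $R_+$, for otherwise replacing its horizontal boundary by its vertical boundary would lower the norm of $R_-$ or $R_+$. We may isotope the annuli $\partial G\times I$ to be vertical in these components or disjoint from them. The part of the bundle on the $G$ side, with annular components discarded, is then a product region. By Theorem~\ref{thm:Main}, the complement of the characteristic submanifold satisfies
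$$-\chi(\mathrm{guts})\ge|\chi(G)|-2+b_2(G).$$
For a hyperbolic manifold, $\mathrm{vol}(M')\ge-v_8\,\chi(\mathrm{guts})$ by Agol--Storm--Thurston \cite[Theorem~9.1]{AST}. For a graph manifold, $F$ is horizontal or vertical in each Seifert piece, so $\chi(\mathrm{guts})=0$.
\end{proof}

\end{document}
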